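\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[scale=0.8]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{hyp}[theor]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Vb}{\overline V}
\newcommand{\Wb}{\overline W}
\newcommand{\pot}{{\operatorname{pot}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

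\title[A short proof of homogenization for unbounded functionals]{A short proof of stochastic homogenization for nonconvex unbounded functionals with convex growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Duerinckx and Gloria proved that a random integral functional homogenizes if its integrand is comparable to a convex one that is bounded near the origin and coercive of order $p>d$. The integrand may be infinite on a set that varies from point to point. We give a short, self-contained proof of their convex and nonconvex theorems, with all their formulas for the homogenized densities. The convex case is settled by duality and a partition of unity. The nonconvex case is settled by one comparison between local Dirichlet problems, which yields both $\Gamma$-inequalities. We also treat boundary conditions, and show by an example that one of the statements on Dirichlet data attached to the original theorems needs a correction.

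\tableofcontents

\section{Introduction}

This paper is about the limit $\e\downarrow0$ of the energies
\[
I_\e(u)=\int_O W\Big(\frac x\e,\nabla u(x)\Big)dx,\qquad u\in W^{1,p}(O;\R^m),\quad O\subset\R^d,
\]
for a stationary ergodic integrand $W$ such that
\begin{equation}\label{eq:growth}
\tfrac1C|\Lambda|^p-C\le V(y,\Lambda)\le W(y,\Lambda)\le C\big(1+V(y,\Lambda)\big),\qquad p>d.
\end{equation}
The bound $V$ is stationary and convex in $\Lambda$. It may take the value $\infty$, and its domain may depend on $y$. An affine map can therefore have finite homogenized energy and infinite energy for every $\e>0$, so that affine boundary data cannot be used in cell problems.

The closest earlier results are the following.
\begin{enumerate}[(i)]
\item Under standard $p$-growth, stochastic homogenization is due to Dal Maso and Modica \cite{DM} and to Messaoudi and Michaille \cite{MM}. Convex integrands with nonstandard polynomial growth are treated by Jikov, Kozlov and Oleinik \cite[Chapter~15]{JKO}.
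\item For periodic $W$ and a bound $V$ independent of $y$, M\"uller \cite{Mu} treated finite convex integrands, and Anza Hafsa and Mandallena \cite{AM} unbounded nonconvex ones. With Zorgati \cite{AMZ}, they extended this to quasiconvex bounds.
\item The general case \eqref{eq:growth} is the theorem of Duerinckx and Gloria \cite{DG}.
\item The coercivity assumption has since been weakened for finite-valued integrands, by Ruf and Sch\"affner \cite{RS} in the convex case, and by Aruta, Prinari and Solombrino \cite{APS} under Orlicz growth. These results do not contain that of \cite{DG}.
\end{enumerate}

The proof in \cite{DG} truncates $V$, homogenizes the truncations, and shows that the two limits commute. It then glues correctors along piecewise affine maps whose gradients have small jumps. For nonconvex $W$, it introduces two relaxations of the limit density in order to gain the continuity that such approximations require. Appendices supply Weyl decompositions, measurable selections and approximation theorems.

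\medskip
The present proof uses none of these steps. It has three ingredients.
\begin{enumerate}[(a)]
\item One application of Fenchel duality, directly to the unbounded integrand, writes the homogenized density $\Vb$ as a supremum over divergence-free fields. The convex lower bound is then an integration by parts.
\item A convex recovery sequence is obtained by adding finitely many correctors, weighted by a partition of unity, to a mollification of the target.
\item For nonconvex $W$, one inequality (Lemma~\ref{lem:glue}) compares the Dirichlet problems on a cube for two nearby boundary data. Passing from a given sequence to a corrector gives the lower bound. Passing from a corrector to the convex recovery sequence gives the upper bound, directly for every target. The regularity of the limit density is only deduced afterwards.
\end{enumerate}

Several ideas are borrowed. The use of convex correctors as boundary data for the nonconvex cell problem comes from \cite{DG}. Absorbing cut-off errors by a dilation $t<1$ is a device of \cite{Mu,AM,DG}; it is combined with mollification in boundary charts in \cite{KRS,APS}. Lower bounds by duality are classical, see \cite{JKO}, and the blow-up is that of Fonseca and M\"uller \cite{FM}. Upper bounds through local Dirichlet problems go back to Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}, and were applied to integrands with a fixed domain in \cite{AMZ}. The point in (c) is that the convex recovery sequence can serve as boundary datum when the domain varies. A dyadic grid and Fatou's lemma then replace the Vitali envelopes of \cite{AMZ}.

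\medskip
We obtain the $\Gamma$-convergence, the properties of the limit and the formulas in Theorems~2.2 and~2.6 of \cite{DG} under the original hypotheses. (All references to \cite{DG} are to its arXiv version.) Theorem~2.6 there also asserts that the statements on Dirichlet data in \cite[Corollary~2.4]{DG} carry over to nonconvex integrands. Part~(ii) of that corollary is proved here in full. Part~(i) is false as printed, already for convex integrands, and we prove it only under additional assumptions. The comments after Corollary~\ref{cor:dir} say exactly what is left open.

Section~\ref{sec:results} contains the statements. The convex theorem is proved in Section~\ref{sec:convex} and the nonconvex one in Section~\ref{sec:nonconvex}. Section~\ref{sec:dir}, on which nothing else depends, deals with Dirichlet data.

\section{Main results}\label{sec:results}

We fix a measurable, measure-preserving, ergodic action $\tau$ of $\R^d$ on a complete probability space $\Omega$. A random variable $X$ is identified with the stationary field $X(y,\omega)=X(\tau_{-y}\omega)$. We denote by $L^p_\pot$ the closed subspace of $L^p(\Omega;\R^{m\times d})$ of fields whose realizations are almost surely gradients, and by $F^p_\pot$ its subspace of fields with mean zero.

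A \emph{stationary normal integrand} is a map $W(y,\Lambda,\omega)=W(0,\Lambda,\tau_{-y}\omega)$ with values in $[0,\infty]$ that is almost surely lower semicontinuous in $\Lambda\in\R^{m\times d}$. As in \cite{DG}, it is required to be measurable in $y$ (resp.\ in $\omega$) whenever $\Lambda$ is replaced by a measurable function of $y$ (resp.\ of $\omega$). For a random matrix $G$ we write $W(G)$ for the random variable $W(0,G(\omega),\omega)$. Given two such integrands $V,W$, we set
\[
J_\e(u;A):=\int_AV(x/\e,\nabla u(x),\omega)\,dx,\qquad I_\e(u;A):=\int_AW(x/\e,\nabla u(x),\omega)\,dx.
\]
The letter $O$ always stands for a bounded Lipschitz domain, maps take values in $\R^m$, and $\Gamma$-convergence refers to weak convergence in $W^{1,p}(O)$.

\subsection{Convex integrands}

\begin{hyp}\label{hyp:V}
The stationary normal integrand $V$ is convex in $\Lambda$. For some $C>0$ and $p>d$, almost surely, $V(0,\Lambda,\cdot)\ge\frac1C|\Lambda|^p-C$ for all $\Lambda$. The function $M(\Lambda):=\operatorname{ess\,sup}_{y,\omega}V(y,\Lambda,\omega)$ is finite in a neighborhood of~$0$.
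\end{hyp}

\begin{theor}[Convex integrands]\label{th:conv}
Under Hypothesis~\ref{hyp:V}, the function
\begin{equation}\label{eq:Vbar}
\Vb(\Lambda):=\inf_{g\in F^p_\pot}\E[V(\Lambda+g)]
\end{equation}
is convex and lower semicontinuous. Almost surely, for every $O$, the functionals $J_\e(\cdot;O)$ $\Gamma$-converge to $J(u;O):=\int_O\Vb(\nabla u)$. Two further formulas hold.
\begin{enumerate}[(i)]
\item Let $V^k\uparrow V$ be stationary convex integrands with $\frac1C|\Lambda|^p-C\le V^k\le C_k(1+|\Lambda|^p)$. Almost surely, for all $\Lambda$ and $O$,
\[
\Vb(\Lambda)=\lim_{k\uparrow\infty}\lim_{\e\downarrow0}\inf_{\phi\in W^{1,p}_0(O/\e)}\fint_{O/\e}V^k(y,\Lambda+\nabla\phi,\omega)\,dy.
\]
\item Almost surely, for all $\Lambda$ and $O$,
\[
\Vb(\Lambda)=\lim_{t\uparrow1}\lim_{\e\downarrow0}\inf\Big\{\fint_{O/\e}V(y,t\Lambda+\nabla\phi,\omega)\,dy:\ \phi\in W^{1,p}(O/\e),\ \fint_{O/\e}\nabla\phi=0\Big\},
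\]
and one may take $t=1$ if $\Lambda\notin\partial\dom\Vb$.
\end{enumerate}
\end{theor}

We call a field $G\in L^p_\pot$ \emph{admissible} if $\E[V(G)]<\infty$. For $\Lambda\in\dom\Vb$, the infimum in \eqref{eq:Vbar} is attained (Lemma~\ref{lem:dual}), and we write $G_\Lambda=\Lambda+g$ for a minimizer $g$.

\subsection{Nonconvex integrands with convex growth}

\begin{hyp}\label{hyp:W}
The stationary normal integrand $W$ satisfies $V\le W\le C(1+V)$, with $V$ as in Hypothesis~\ref{hyp:V}, and has the following two properties.
\begin{enumerate}[(i)]
\item It is \emph{ru-usc} (radially uniformly upper semicontinuous): there are a nonnegative $a\in L^1(\Omega)$ and numbers $\Delta_t\downarrow0$ as $t\uparrow1$ such that, for $t<1$ close to $1$, almost surely,
\begin{equation}\label{eq:ruusc}
W(0,t\Lambda,\cdot)\le(1+\Delta_t)W(0,\Lambda,\cdot)+\Delta_t\,a\qquad\text{for all }\Lambda.
\end{equation}
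\item For every jointly measurable matrix field $F$ and every bounded domain $A$, the infimum of $\int_AW(y,F(y,\omega)+\nabla v,\omega)\,dy$ over $v\in W^{1,1}_0(A)$ is measurable in $\omega$.
\end{enumerate}
\end{hyp}

A deterministic function of $\Lambda$ is ru-usc if it satisfies \eqref{eq:ruusc} with a constant $a$.

\begin{theor}[Nonconvex integrands]\label{th:nonconv}
Under Hypothesis~\ref{hyp:W}, there is a lower semicontinuous, quasiconvex, ru-usc function $\Wb$ with $\Vb\le\Wb\le C(1+\Vb)$ such that, almost surely, for every $O$, the functionals $I_\e(\cdot;O)$ $\Gamma$-converge to $I(u;O):=\int_O\Wb(\nabla u)$.

For every admissible $G$, the limit
\begin{equation}\label{eq:f}
f(G):=\lim_{\e\downarrow0}\inf_{v\in W^{1,p}_0(O/\e)}\fint_{O/\e}W(y,G(y,\omega)+\nabla v,\omega)\,dy
\end{equation}
exists almost surely and depends neither on $\omega$ nor on $O$. With the convention $f(tG_{\Lambda'}):=\infty$ for $\Lambda'\notin\dom\Vb$, we have for all $\Lambda$
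\begin{equation}\label{eq:formulaDG}
\Wb(\Lambda)=\liminf_{t\uparrow1}\liminf_{\Lambda'\to\Lambda}f(tG_{\Lambda'}).
\end{equation}
Moreover, for every admissible $G$,
\begin{equation}\label{eq:formula}
\Wb(\E[G])=\lim_{t\uparrow1}f(tG).
\end{equation}
\end{theor}

Formula \eqref{eq:formulaDG} is the one in \cite{DG}. Formula \eqref{eq:formula} shows that its inner lower limit is superfluous on $\dom\Vb$.

\subsection{Dirichlet boundary conditions}

Set $S_\eta:=\{x\in O:\dist(x,\partial O)\le\eta\}$. The energy with a soft buffer zone is $I^\eta_\e(v;O):=I_\e(v;O\setminus S_\eta)+\int_{S_\eta}|\nabla v|^p$. For functionals $F_\e$ on $W^{1,p}_0(O)$ that also depend on $t$ or $\eta$, we write $F_\e\Rightarrow F$ if two things hold as $t\uparrow1$ and $\eta\downarrow0$. First, the lower and upper $\Gamma$-limits of $F_\e$ in $\e$ both $\Gamma$-converge to $F$. Second, the lower and upper limits in $\e$ of $\inf F_\e$ both tend to $\inf F$.

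\begin{cor}[Dirichlet data]\label{cor:dir}
Assume Hypothesis~\ref{hyp:W}, or assume Hypothesis~\ref{hyp:V} and let $W=V$. Almost surely, the following holds for all $O$ and all $u\in W^{1,p}(O)$ with $J(u;O)<\infty$.
\begin{enumerate}[(i)]
\item Suppose that $J(-\beta u;O)<\infty$ for some $\beta>0$. Then there is a lifting $u_\e\wto u$ such that $I_\e(tu_\e+\cdot\,;O)\Rightarrow I(u+\cdot\,;O)$. If $\int_OM(\nabla u)<\infty$, one can choose $u_\e=u$. If $\int_OM(\alpha\nabla u)<\infty$ for some $\alpha>1$, and if $\Wb$ is continuous on the segments contained in its domain, one can also take $t=1$.
\item We have $I^\eta_\e(tu+\cdot\,;O)\Rightarrow I(u+\cdot\,;O)$, and the same is true with $t=1$.
\end{enumerate}
\end{cor}

This compares with \cite[Corollary~2.4]{DG} as follows.
\begin{itemize}
\item Part (ii) contains the corresponding statement there.
\item In part (i), \cite{DG} assumes $J(\alpha u;O)<\infty$ for some $\alpha>1$, instead of $J(-\beta u;O)<\infty$. Section~\ref{sec:example} shows that the assertions with $u_\e=u$ are then false, and so is the density in energy of $u+C_c^\infty(O)$ on which the proof in \cite{DG} relies. (Sufficient conditions for this density are given in \cite{KRS}.) Our assumption holds if $u$ is Lipschitz or if $V$ is even in $\Lambda$.
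\item Without our assumption, the infima still converge for a suitable lifting: take a minimizer $z$ of $I$ in $u+W^{1,p}_0(O)$, a recovery sequence $z_\e$ for it, and $u_\e:=z_\e+u-z$. We do not know whether some lifting then gives $\Gamma$-convergence.
\item The continuity of $\Wb$ on segments is automatic if $W=V$. It is not assumed in \cite{DG}, and we do not know whether it can be removed for nonconvex $W$.
\end{itemize}

\section{Proof for convex integrands}\label{sec:convex}

\subsection{Preliminaries}

Matrices carry the Euclidean norm and scalar product, the latter denoted by a colon. We write $X_\e:=X(\cdot/\e,\omega)$ and $V_\e(\nabla u):=V(\cdot/\e,\nabla u,\omega)$, and similarly for $W$. Since $p>d$, maps in $W^{1,p}$ are continuous and almost everywhere differentiable \cite[Section~6.2]{EG}. Weak convergence in $W^{1,p}$ implies locally uniform convergence, and uniform convergence on $O$.

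\smallskip\noindent\emph{Convexity.}
Outside a single null set we have $V\le M$: first for rational $\Lambda$, then for all $\Lambda$ by convexity and lower semicontinuity. Fix $\delta,K>0$ such that $M(\Lambda)\le K$ for $|\Lambda|\le\delta$. For $0<t<1$ and weights $\chi_i\ge0$ with sum $1$, writing $t\Xi=(1-t)\frac t{1-t}\Xi$ gives
\begin{equation}\label{eq:cvx}
V\Big(y,t\Big(\sum_i\chi_i\Lambda_i+\Xi\Big),\omega\Big)\le\sum_i\chi_iV(y,\Lambda_i,\omega)+(1-t)K\qquad\text{if }|\Xi|\le(1-t)\delta.
\end{equation}
The same holds for $\Vb$, which is convex and satisfies $\frac1C|\Lambda|^p-C\le\Vb\le M$.

\smallskip\noindent\emph{The ergodic theorem.}
If $X\in L^q(\Omega)$ with $1\le q<\infty$, then almost surely $X_\e\wto\E[X]$ in $L^q(A)$ for every bounded open set $A$; see \cite[Section~7.1]{JKO} and \cite[Lemma~4.1]{RR}. For $G\in L^p_\pot$, let $\ell^G_\e$ be the map with gradient $G_\e$ and mean zero on the unit ball. By Poincar\'e's inequality, almost surely,
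\begin{equation}\label{eq:sublinear}
\phi^G_\e(x):=\ell^G_\e(x)-\E[G]x\ \longrightarrow\ 0\qquad\text{locally uniformly}.
\end{equation}

\smallskip\noindent\emph{Upper $\Gamma$-limits.}
The functional
\[
J''(u):=\lim_{\eta\downarrow0}\limsup_{\e\downarrow0}\inf\{J_\e(v;O):\|v-u\|_{L^\infty(O)}<\eta\}
\]
is lower semicontinuous for uniform convergence. If $J''(u)<\infty$, a diagonal argument and coercivity give $w_\e\wto u$ with $\limsup_\e J_\e(w_\e;O)\le J''(u)$. The $\Gamma$-$\limsup$ inequality thus amounts to $J''\le J$. We define $I''$ from $I_\e$ in the same way.

\smallskip\noindent\emph{Boundary charts.}
Since $O$ is Lipschitz, there are a finite smooth partition of unity $(\psi_j)$ on $\overline O$ and vectors $e_j$ such that, for all small $h>0$,
\begin{equation}\label{eq:cone}
B(x+he_j,h)\subset O\qquad\text{for all $x\in\overline O$ in a fixed neighborhood of $\supp\psi_j$}.
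\end{equation}

\subsection{Duality and the $\Gamma$-$\liminf$ inequality}

Let $V^*$ be the convex conjugate of $V$ in $\Lambda$, let $p'=p/(p-1)$, and let $Y\subset L^{p'}(\Omega;\R^{m\times d})$ be the annihilator of $F^p_\pot$.

\begin{lem}[Duality]\label{lem:dual}
The infimum in \eqref{eq:Vbar} is attained, and
\begin{equation}\label{eq:dual}
\Vb(\Lambda)=\sup_{\sigma\in Y}\big(\E[\sigma]:\Lambda-\E[V^*(\sigma)]\big).
\end{equation}
In particular $\Vb$ is lower semicontinuous. Every $\sigma\in Y$ is almost surely divergence-free.
\end{lem}

\begin{proof}
Since $\dom V$ has nonempty interior, the supremum defining $V^*$ may be taken over rational $\Lambda$, so $V^*$ is measurable. Also $-K\le V^*(\xi)\le C'(1+|\xi|^{p'})$. Hence $\Psi(\sigma):=\E[V^*(\sigma)]$ is convex and continuous on $L^{p'}$.

Its conjugate is $\Psi^*(G)=\E[V(G)]$. One inequality is Young's. For the other, write $V(G)=\sup_n(\xi_n:G-V^*(\xi_n))$ for a dense sequence $(\xi_n)$. The maximum over $n\le N$ equals $\sigma:G-V^*(\sigma)$ for a simple random variable $\sigma$, and monotone convergence applies.

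For a continuous convex function $\Psi$ on a Banach space, a subspace $Y$ and a continuous linear form $L$, the Fenchel--Rockafellar theorem \cite[Theorem~1.12]{Br} states that $\sup_Y(L-\Psi)=\min_{L+Y^\perp}\Psi^*$. Here $Y^\perp=F^p_\pot$, because $F^p_\pot$ is closed. With $L=\Lambda$ we obtain \eqref{eq:dual} and a minimizer.

Finally, let $\zeta\in C_c^\infty(\R^d)$ and $X\in L^\infty(\Omega;\R^m)$. The field $g=\nabla(X*\zeta)$, that is, $g(\omega)=\int X(\tau_y\omega)\otimes\nabla\zeta(y)\,dy$, belongs to $F^p_\pot$. For $\sigma\in Y$, stationarity gives
\[
0=\E[\sigma:g]=\E\Big[X\cdot\int\sigma(y,\cdot)\nabla\zeta(y)\,dy\Big].
\]
So $\int\sigma\nabla\zeta=0$ almost surely, and we let $\zeta$ range over a countable dense set.
\end{proof}

Choose a countable set $\Sigma\subset Y$ whose pairs $(\E[\sigma],\E[V^*(\sigma)])$ are dense among all such pairs. The supremum in \eqref{eq:dual} can be restricted to $\Sigma$. Likewise, choose a countable set $\G$ of admissible fields whose pairs $(\E[G],\E[V(G)])$ are dense among all such pairs. From now on $\omega$ is fixed in an almost sure event on which the pointwise hypotheses hold for almost every $y$, each $\sigma\in\Sigma$ is divergence-free, each $G\in\G$ is a gradient, and the ergodic theorem holds for all the fields $\sigma$, $V^*(\sigma)$, $G$ and $V(G)$.

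\begin{prop}[$\Gamma$-$\liminf$ inequality]\label{prop:liminfV}
If $A$ is bounded and open and $u_\e\wto u$ in $W^{1,p}(A)$, then $\liminf_\e J_\e(u_\e;A)\ge J(u;A)$.
\end{prop}

\begin{proof}
We may assume that $J_\e(u_\e;A)$ has a finite limit, and that the measures $V_\e(\nabla u_\e)dx$ converge weakly-$*$ on $A$ to a measure $\nu$. For $\sigma\in\Sigma$ and $0\le\chi\in C_c^\infty(A)$, Young's inequality and $\operatorname{div}\sigma_\e=0$ give
\[
\int\chi V_\e(\nabla u_\e)\ge-\int u_\e\cdot\sigma_\e\nabla\chi-\int\chi\,(V^*(\sigma))_\e\ \longrightarrow\ \int\chi\big(\E[\sigma]:\nabla u-\E[V^*(\sigma)]\big).
\]
The density $\rho$ of the absolutely continuous part of $\nu$ is therefore at least $\E[\sigma]:\nabla u-\E[V^*(\sigma)]$ almost everywhere. Since $\Sigma$ is countable, $\rho\ge\Vb(\nabla u)$ almost everywhere. We conclude with $\lim_\e J_\e(u_\e;A)\ge\nu(A)\ge\int_A\rho$.
\end{proof}

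We record two consequences. By coercivity and the inequalities of Poincar\'e and Jensen,
\begin{equation}\label{eq:jensen}
\fint_O\nabla u_\e\to\Lambda\quad\Longrightarrow\quad\liminf_{\e\downarrow0}J_\e(u_\e;O)\ge|O|\Vb(\Lambda).
\end{equation}
If $w_\e\wto u$ is a recovery sequence, that is, $J_\e(w_\e;O)\to J(u;O)<\infty$, then the proposition with $A=O\setminus B$ gives
\begin{equation}\label{eq:local}
\limsup_{\e\downarrow0}J_\e(w_\e;B)\le J(u;B)\qquad\text{for every relatively closed }B\subset O.
\end{equation}

\subsection{$\Gamma$-$\limsup$ inequality}

\begin{prop}\label{prop:limsupV}
For all $O$ and $u\in W^{1,p}(O)$ we have $J''(u)\le J(u;O)$.
\end{prop}

\begin{proof}
We may assume that $J(u;O)<\infty$.

\step1 Mollification.

With the notation of \eqref{eq:cone}, set
\[
u_j^h(x):=\fint_{B(x+he_j,h)}u,\qquad u^h:=\sum_j\psi_ju_j^h\in C^1(\overline O),\qquad P^h:=\sum_j\psi_j\nabla u_j^h\in C(\overline O).
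\]
As $u$ is uniformly continuous, $u^h\to u$ and $\nabla u^h-P^h=\sum_j(u^h_j-u)\otimes\nabla\psi_j\to0$ uniformly as $h\downarrow0$. By Jensen's inequality,
\[
\Vb(P^h(x))\le\sum_j\psi_j(x)\fint_{B(x+he_j,h)}\Vb(\nabla u).
\]
The right-hand side is finite everywhere and tends to $\Vb(\nabla u)$ in $L^1(O)$.

\step2 Adding correctors.

Fix $t<1$, and $h$ so small that $|\nabla u^h-P^h|<\frac12(1-t)\delta$ on $\overline O$. For each $x\in\overline O$, choose $G\in\G$ with $(\E[G],\E[V(G)])$ so close to $(P^h(x),\Vb(P^h(x)))$ that
\begin{equation}\label{eq:choice}
|\nabla u^h-\E[G]|<\tfrac12(1-t)\delta,\qquad\E[V(G)]<\Vb(P^h)+1-t
\end{equation}
at $x$. Both inequalities persist near $x$, the second because $\Vb$ is lower semicontinuous. By compactness, there are a finite smooth partition of unity $(\chi_i)$ on $\overline O$ and fields $G^i\in\G$ such that \eqref{eq:choice} holds for $G^i$ on $\overline O\cap\supp\chi_i$. The map $w_\e:=u^h+\sum_i\chi_i\phi^{G^i}_\e$ converges uniformly to $u^h$, and
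\[
\nabla w_\e=\sum_i\chi_iG^i_\e+\Xi_\e,\qquad\Xi_\e:=\sum_i\chi_i\big(\nabla u^h-\E[G^i]\big)+\sum_i\phi_\e^{G^i}\otimes\nabla\chi_i.
\]
By \eqref{eq:sublinear} and \eqref{eq:choice}, $|\Xi_\e|\le(1-t)\delta$ for small $\e$. So \eqref{eq:cvx} and the ergodic theorem yield
\[
J''(tu^h)\le\sum_i\E[V(G^i)]\int_O\chi_i+(1-t)K|O|\le\int_O\Vb(P^h)+(1-t)(1+K)|O|.
\]
Let $h\downarrow0$ and then $t\uparrow1$, using Step~1 and the lower semicontinuity of $J''$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}}

The two propositions give the $\Gamma$-convergence, so only the formulas remain.

\step1 Proof of (i).

Up to an additive constant, each $V^k$ satisfies Hypothesis~\ref{hyp:V}. Let $\Vb{}^k$ be its homogenized density. We claim that the limit in $\e$ in (i) equals $\Vb{}^k(\Lambda)$. The lower bound is \eqref{eq:jensen}. For the upper bound, take a recovery sequence $w_\e$ of $\Lambda x$ for $V^k$, and $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ outside $S_r$. The energy of $\Lambda x+\chi(w_\e-\Lambda x)$ exceeds that of $w_\e$ by at most $C_k'\int_{S_r}(1+|\Lambda|^p+|\nabla w_\e|^p)+o(1)$. By coercivity and \eqref{eq:local}, this is $O(|S_r|)$ in the limit $\e\downarrow0$. Letting $r\downarrow0$ proves the claim.

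Clearly $L:=\lim_k\Vb{}^k(\Lambda)\le\Vb(\Lambda)$. If $L<\infty$, the minimizers $g_k$ for $\Vb{}^k(\Lambda)$ are bounded in $L^p$ and have a weak cluster point $g\in F^p_\pot$. For each $l$, weak lower semicontinuity and $V^l\le V^k$ for $k\ge l$ give $\E[V^l(\Lambda+g)]\le L$. Monotone convergence then gives $\Vb(\Lambda)\le L$.

\step2 Proof of (ii).

Let $N_\e(\Lambda)$ be the infimum in (ii) for $t=1$. By \eqref{eq:jensen}, $\liminf_\e N_\e(\Lambda)\ge\Vb(\Lambda)$. Suppose that $\Lambda$ is interior to $\dom\Vb$, and let $s<1$ be close to $1$. Take a recovery sequence $w_\e$ of $\Lambda x/s$, so that $\Xi_\e:=\Lambda/s-\fint_O\nabla w_\e\to0$. Testing with $s(w_\e+\Xi_\e x)$ and using \eqref{eq:cvx}, we get
\[
\limsup_{\e\downarrow0}N_\e(\Lambda)\le\Vb(\Lambda/s)+(1-s)K\ \longrightarrow\ \Vb(\Lambda)\qquad\text{as }s\uparrow1.
\]
Hence $N_\e(\Lambda)\to\Vb(\Lambda)$ for all $\Lambda\notin\partial\dom\Vb$. For arbitrary $\Lambda$, we have $t\Lambda\notin\partial\dom\Vb$ when $t<1$ is close to $1$, and $\Vb(t\Lambda)\to\Vb(\Lambda)$ by \eqref{eq:cvx} and lower semicontinuity.\qed

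\section{Proof for nonconvex integrands}\label{sec:nonconvex}

We now assume Hypothesis~\ref{hyp:W}, and $t<1$ is always close to $1$. By lower semicontinuity, \eqref{eq:ruusc} for rational $t$ implies \eqref{eq:ruusc} for all $t$, so its null set is independent of $t$. We set
\[
T_t(s):=(1+\Delta_t)s+\Delta_t\E[a],\qquad D_\e(w;A):=\inf\{I_\e(z;A):z\in w+W^{1,p}_0(A)\}.
\]

\subsection{Definition of the homogenized energy density}

\begin{lem}\label{lem:cell}
For every admissible $G$ there is a number $f(G)$ such that, almost surely, $D_\e(\ell^G_\e;O)\to f(G)|O|$ for all $O$. Equivalently, \eqref{eq:f} holds. Moreover,
\begin{equation}\label{eq:fbounds}
\Vb(\E[G])\le f(G)\le C\big(1+\E[V(G)]\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\mu(A):=\inf_{v\in W^{1,p}_0(A)}\int_AW(y,G+\nabla v,\omega)\,dy$ and $X:=C(1+V(G))\in L^1(\Omega)$. The process $\mu$ is stationary. It is measurable on boxes by Hypothesis~\ref{hyp:W}(ii), since coercivity makes the infima over $W_0^{1,1}$ and $W_0^{1,p}$ equal. For any finite, possibly empty, family of disjoint open sets $A_i\subset A$,
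\begin{equation}\label{eq:subadd}
0\le\mu(A)\le\sum_i\mu(A_i)+\int_{A\setminus\bigcup_iA_i}X.
\end{equation}
Let $Q_L:=(-\frac L2,\frac L2)^d$. For a nonnegative, integrable, stationary and subadditive process on boxes, the theorem of Akcoglu and Krengel (\cite{AK}, \cite[Section~6.2]{Kr}) states that $\mu(Q_{2n})/|Q_{2n}|$ converges almost surely. We deduce the limit on general domains in the usual way.

Set $f(G):=\inf_{k\in\mathbb N}k^{-d}\E[\mu(Q_k)]$, and let $A$ be bounded and open. Apply \eqref{eq:subadd} to the cubes of the grid $z+k\Z^d+Q_k$ that lie in $A/\e$, and average over $z\in Q_k$. This gives
\[
\mu(A/\e)\le k^{-d}\int_{A/\e}\mu(z+Q_k)\,dz+\int_{\{y\in A/\e\,:\ \dist(y,\partial(A/\e))\le k\sqrt d\}}X.
\]
By the ergodic theorem, almost surely,
\begin{equation}\label{eq:upper}
\limsup_{\e\downarrow0}\e^d\mu(A/\e)\le f(G)|A|\qquad\text{for all bounded open }A.
\end{equation}
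In particular, the limit of $\mu(Q_{2n})/|Q_{2n}|$ is at most $f(G)$. These ratios are dominated by the uniformly integrable averages $\fint_{Q_{2n}}X$, so their limit has expectation at least $f(G)$. It therefore equals $f(G)$ almost surely.

Given $O$, choose $L$ with $\overline O\subset Q_L$, and let $n=\lceil L/(2\e)\rceil$. By \eqref{eq:subadd} and the ergodic theorem,
\[
\mu(Q_{2n})\le\mu(O/\e)+\mu\big((Q_L\setminus\overline O)/\e\big)+o(\e^{-d}).
\]
With \eqref{eq:upper} for $Q_L\setminus\overline O$, this yields $\liminf_\e\e^d\mu(O/\e)\ge f(G)|O|$. Finally, \eqref{eq:fbounds} follows from \eqref{eq:jensen} and \eqref{eq:subadd}.
\end{proof}

For admissible fields $G^n$, we write $G^n\rightsquigarrow\Lambda$ if $\E[G^n]\to\Lambda$ and $\sup_n\E[V(G^n)]<\infty$. With $\inf\varnothing=\infty$, we define
\begin{equation}\label{eq:Wbar}
\Wb(\Lambda):=\inf\Big\{\liminf_{n\uparrow\infty}f(G^n):\ G^n\rightsquigarrow\Lambda\Big\}.
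\end{equation}
By \eqref{eq:fbounds}, the lower semicontinuity of $\Vb$, and the choice $G^n=G_\Lambda$, we have $\Vb\le\Wb\le C(1+\Vb)$. Let $Z$ be the closure of the set of all triples $(\E[G],\E[V(G)],f(G))$. Then $\{\Wb<c\}$ is the projection of the $\sigma$-compact set $Z\cap\{\text{last coordinate}<c\}$, so $\Wb$ is Borel.

We enlarge the countable set $\G$ so that its triples are dense in $Z$, and so that it is stable under multiplication by rationals in $(0,1)$. The fields in \eqref{eq:Wbar} can then be taken in $\G$. We fix $\omega$ as in Section~\ref{sec:convex}, requiring in addition \eqref{eq:ruusc}, the ergodic theorem for $a$, and Lemma~\ref{lem:cell} for all $G\in\G$.

\subsection{Changing the boundary data}

For an open cube $Q$ of side $r$ and $0<\kappa<1$, let $\kappa Q$ be the concentric cube of side $\kappa r$.

\begin{lem}[Comparison of Dirichlet problems]\label{lem:glue}
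If $v,w\in W^{1,p}(Q)$ satisfy
\begin{equation}\label{eq:osc}
\osc_Q(v-w)\le\tfrac12\delta(1-t)(1-\kappa)r,
\end{equation}
then
\[
D_\e(tw;Q)\le(1+\Delta_t)D_\e(v;\kappa Q)+\Delta_t\int_Qa_\e+C\int_{Q\setminus\kappa Q}\big(1+K+V_\e(\nabla v)+V_\e(\nabla w)\big).
\]
\end{lem}

\begin{proof}
After adding a constant to $v$, we may assume that $|v-w|$ is bounded by the right-hand side of \eqref{eq:osc}. Take $\chi:Q\to[0,1]$ equal to $1$ on $\kappa Q$ and to $0$ on $\partial Q$, with $|\nabla\chi|\le2/((1-\kappa)r)$. For $\phi\in W^{1,p}_0(\kappa Q)$, test $D_\e(tw;Q)$ with $t(\chi v+(1-\chi)w+\phi)$. In $\kappa Q$ this map is $t(v+\phi)$, and we use \eqref{eq:ruusc}. In $Q\setminus\kappa Q$ we use $W\le C(1+V)$ and \eqref{eq:cvx} with $\Xi=(v-w)\otimes\nabla\chi$. Then take the infimum over $\phi$.
\end{proof}

Condition \eqref{eq:osc} will always be checked as follows. Suppose that $v_\e\to v$ and $w_\e\to w$ uniformly near $x$, and that $v,w$ are differentiable at $x$ with
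\begin{equation}\label{eq:close}
|\nabla v(x)-\nabla w(x)|<\eta(t,\kappa):=\frac{\delta(1-t)(1-\kappa)}{2\sqrt d}.
\end{equation}
Then, on every sufficiently small cube containing $x$, the pair $v_\e,w_\e$ satisfies \eqref{eq:osc} for small $\e$.

\subsection{$\Gamma$-$\liminf$ inequality}

\begin{prop}\label{prop:liminfW}
If $A$ is bounded and open and $u_\e\wto u$ in $W^{1,p}(A)$, then $\liminf_\e I_\e(u_\e;A)\ge I(u;A)$.
\end{prop}

\begin{proof}
We may assume that $I_\e(u_\e;A)$ has a finite limit, and that $W_\e(\nabla u_\e)dx$ converges weakly-$*$ on $A$ to a measure $\nu$. Let $\rho$ be the density of its absolutely continuous part. It suffices to show that $\rho\ge\Wb(\nabla u)$ almost everywhere. By Proposition~\ref{prop:liminfV}, $J(u;A)<\infty$. So at almost every $x$, the map $u$ is differentiable, $\Lambda:=\nabla u(x)$ lies in $\dom\Vb$, and both $\nu(Q)/|Q|$ and $\nu(\overline Q)/|Q|$ tend to $\rho(x)<\infty$ as the cube $Q$ centered at $x$ shrinks.

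Fix such an $x$. For rational $t$, choose $G^t\in\G$ with $|\E[G^t]-\Lambda|<\eta(t,t)$ and $\E[V(G^t)]<\Vb(\Lambda)+1$. Apply Lemma~\ref{lem:glue} with $\kappa=t$, $v=u_\e$ and $w=\ell^{G^t}_\e$. Since $D_\e(u_\e;tQ)\le I_\e(u_\e;Q)$ and $V\le W$, the limit $\e\downarrow0$ gives, for small $Q$,
\[
f(tG^t)\le T_t\Big(\frac{\nu(\overline Q)}{|Q|}\Big)+C\,\frac{\nu(\overline Q\setminus tQ)}{|Q|}+C(1-t^d)\big(2+K+\Vb(\Lambda)\big).
\]
Shrinking $Q$, we get $f(tG^t)\le T_t(\rho(x))+C(1-t^d)(\rho(x)+2+K+\Vb(\Lambda))$. As $t\uparrow1$ we have $tG^t\rightsquigarrow\Lambda$, so $\Wb(\Lambda)\le\rho(x)$ by \eqref{eq:Wbar}.
\end{proof}

\subsection{$\Gamma$-$\limsup$ inequality}

\begin{prop}\label{prop:limsupW}
For all $O$ and $u\in W^{1,p}(O)$ we have $I''(u)\le I(u;O)$.
\end{prop}

\begin{proof}
We may assume that $I(u;O)<\infty$, so that $J(u;O)<\infty$. Let $w_\e\wto u$ be a recovery sequence for the \emph{convex} functionals $J_\e$, and fix $t$. With $H:=C(1+K+\Vb(\nabla u))\in L^1(O)$, inequalities \eqref{eq:cvx} and \eqref{eq:local} give
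\begin{equation}\label{eq:H}
\limsup_{\e\downarrow0}I_\e(tw_\e;B)\le\int_BH\qquad\text{for every relatively closed }B\subset O.
\end{equation}
For $r=2^{-n}$, let $\mathcal Q_r$ be the set of open dyadic cubes of side $r$ whose closure lies in $O$, and let $B_r$ be the part of $O$ that they do not cover. Define
\[
\Phi_r:=\sum_{Q\in\mathcal Q_r}\frac{\mathbf 1_Q}{|Q|}\limsup_{\e\downarrow0}D_\e(tw_\e;Q).
\]

\step1 Proof that $\limsup_{r\downarrow0}\Phi_r\le T_t(\Wb(\nabla u))$ almost everywhere.

Let $x$ be a point of differentiability of $u$ and a Lebesgue point of $\Vb(\nabla u)$ that lies on no dyadic face, and set $\Lambda:=\nabla u(x)$. Let $G\in\G$ satisfy $|\E[G]-\Lambda|<\eta(t,\kappa)$. On the cube of $\mathcal Q_r$ that contains $x$, apply Lemma~\ref{lem:glue} with $v=\ell_\e^G$ and $w=w_\e$. Letting $\e\downarrow0$, with the help of \eqref{eq:local}, and then $r\downarrow0$, we find
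\[
\limsup_{r\downarrow0}\Phi_r(x)\le T_t(f(G))+C(1-\kappa^d)\big(1+K+\E[V(G)]+\Vb(\Lambda)\big).
\]
Let $G$ run through a sequence $G^n\rightsquigarrow\Lambda$ in $\G$, then let $\kappa\uparrow1$, and finally take the infimum over such sequences.

\step2 Conclusion.

By \eqref{eq:H}, $\Phi_r\le\sum_{Q\in\mathcal Q_r}\mathbf 1_Q\fint_QH$, and these majorants tend to $H$ almost everywhere and in $L^1(O)$. Fatou's lemma and Step~1 give
\[
\limsup_{r\downarrow0}\int_O\Phi_r\le\int_OT_t(\Wb(\nabla u)).
\]
Define $z^r_\e$ by replacing $tw_\e$, on each $Q\in\mathcal Q_r$, by a minimizer of $D_\e(tw_\e;Q)$ up to an error $\e$. Then
\[
\limsup_{\e\downarrow0}I_\e(z_\e^r;O)\le\int_O\Phi_r+\int_{B_r}H\le\int_OH.
\]
By coercivity, $\limsup_\e\|\nabla(z^r_\e-tw_\e)\|_{L^p(O)}$ is bounded independently of $r$. Since $z_\e^r-tw_\e$ vanishes on the faces of the cubes, Morrey's inequality gives $\limsup_\e\|z^r_\e-tu\|_{L^\infty(O)}\le C'r^{1-d/p}$. As $|B_r|\to0$, we obtain $I''(tu)\le\int_OT_t(\Wb(\nabla u))$. Let $t\uparrow1$ and use the lower semicontinuity of $I''$.
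\end{proof}

\subsection{Proof of Theorem~\ref{th:nonconv}}

The two propositions give the $\Gamma$-convergence. In particular $I=I''$ is lower semicontinuous for uniform convergence. Testing this with linear maps shows that $\Wb$ is lower semicontinuous. Testing it with $\Lambda x+\frac1n\phi(nx)$, where $\phi\in W^{1,p}_0((0,1)^d)$ is extended periodically, shows that $\Wb$ is quasiconvex.

Let $G^n\rightsquigarrow\Lambda$, and let $\tilde G^n\rightsquigarrow\Lambda$ be such that $f(\tilde G^n)$ converges. For large $n$, apply Lemma~\ref{lem:glue} to $v=\ell^{\tilde G^n}_\e$ and $w=\ell_\e^{G^n}$, at an $\omega$ that is typical for these countably many fields and for the $tG^n$. Letting $\e\downarrow0$ gives
\[
f(tG^n)\le T_t(f(\tilde G^n))+C(1-\kappa^d)\big(1+K+\E[V(G^n)]+\E[V(\tilde G^n)]\big).
\]
Let $n\uparrow\infty$, then $\kappa\uparrow1$, and take the infimum over $(\tilde G^n)$. Since also $tG^n\rightsquigarrow t\Lambda$, we obtain
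\begin{equation}\label{eq:sandwich}
\Wb(t\Lambda)\le\limsup_{n\uparrow\infty}f(tG^n)\le T_t(\Wb(\Lambda))\qquad\text{whenever }G^n\rightsquigarrow\Lambda.
\end{equation}
For a constant sequence, this shows that $\Wb$ is ru-usc and, by lower semicontinuity, proves \eqref{eq:formula}. In \eqref{eq:formulaDG}, the inequality $\le$ follows from $\Wb(t\Lambda')\le f(tG_{\Lambda'})$ and lower semicontinuity. For the inequality $\ge$ we may assume that $\Lambda\in\dom\Vb$. We then apply \eqref{eq:sandwich} to $G^n=G_{\Lambda_n}$, where $\Lambda_n\to\Lambda$ along a segment joining $\Lambda$ to another point of $\dom\Vb$.\qed

\section{Proof of the results on Dirichlet data}\label{sec:dir}

\subsection{Proof of Corollary~\ref{cor:dir}}

If $W=V$, then \eqref{eq:ruusc} holds with $a=K$ and $\Delta_t=1-t$. In both cases, \eqref{eq:local} also holds for $I_\e$ and $I$, with the same proof. All the functionals are equi-coercive, so the convergence of infima follows from the $\Gamma$-convergence. The lower bounds follow from the $\Gamma$-$\liminf$ inequality on $O$ or on $O\setminus S_\eta$, and from the lower semicontinuity of $I$.

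For the upper bounds, fix $v\in W^{1,p}_0(O)$ such that $z:=u+v$ satisfies $I(z;O)<\infty$. Denote by $F''$ the upper $\Gamma$-limit in $\e$ of the functionals under consideration. We need points tending to $v$ along which $\limsup F''\le I(z;O)$.

\step1 Buffer zone.

Take a recovery sequence $z_\e$ of $z$, and $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ outside $S_\eta$. Test with $t(z+\chi(z_\e-z))$. By \eqref{eq:ruusc}, coercivity and \eqref{eq:local},
\[
F''(tv)\le\int_OT_t(\Wb(\nabla z))+C'\int_{S_\eta}\big(1+\Wb(\nabla z)\big).
\]
This also holds for $t=1$, with $T_1$ the identity, and proves (ii).

\step2 Reduction to compact support.

Assume that $J(-\beta u;O)<\infty$, and fix $s<1$ close to $1$. We construct maps $v_r$ that vanish near $\partial O$, equal $v$ outside $S_r$, and satisfy
\begin{equation}\label{eq:vr}
\|v_r-v\|_{L^\infty(O)}\to0,\qquad J(s(u+v_r);S_r)\to0\qquad\text{as }r\downarrow0.
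\end{equation}
With $\gamma:=\beta/(1+\beta)$ we have $\gamma v=\gamma z+(1-\gamma)(-\beta u)$, so $J(\gamma v;O)<\infty$. Extend $v$ by zero. By \eqref{eq:cone}, $\psi_jv(\cdot-he_j)$ has compact support in $O$ for small $h$. Fix an integer $N\ge2/((1-s)\gamma)$.

We choose $\zeta_1,h_1,\dots,\zeta_N,h_N$ in this order. The smooth function $\zeta_i:\overline O\to[0,1]$ equals $1$ near $\partial O$, vanishes in $O\setminus S_r$, and vanishes on the supports of all the maps $\psi_jv(\cdot-h_le_j)$ with $l<i$. The number $h_i\in(0,r)$ is so small that
\[
\sum_j\|v(\cdot-h_ie_j)-v\|_{L^\infty}\|\nabla(\zeta_i\psi_j)\|_{L^\infty}\le\tfrac12(1-s)\delta.
\]
Then $v_r:=v+\frac1N\sum_{i,j}\zeta_i\psi_j(v(\cdot-h_ie_j)-v)$ vanishes near $\partial O$ and tends uniformly to $v$. With $\theta:=\frac1N\sum_i\zeta_i\in[0,1]$, we have
\[
\nabla(u+v_r)=\theta\nabla u+(1-\theta)\nabla z+\tfrac1NR+\Xi,\qquad R:=\sum_{i,j}\zeta_i\psi_j\nabla v(\cdot-h_ie_j),\qquad|\Xi|\le\tfrac12(1-s)\delta.
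\]
At almost every point, at most one index $i$ contributes to $R$. Hence $\frac{2s}{(1-s)N}R$ is a convex combination of $0$ and the matrices $\gamma\nabla v(\cdot-h_ie_j)$. Convexity with the weights $s,\frac{1-s}2,\frac{1-s}2$ gives
\[
\Vb(s\nabla(u+v_r))\le\Vb(\nabla u)+\Vb(\nabla z)+\sum_{i,j}\Vb\big(\gamma\nabla v(\cdot-h_ie_j)\big)+K.
\]
The number of terms does not depend on $r$, so \eqref{eq:vr} follows from the absolute continuity of the integral.

\step3 Lifting.

Let $u_\e$ be a recovery sequence of $u$ for $J_\e$, or let $u_\e=u$ if $\int_OM(\nabla u)<\infty$. In both cases, $\limsup_\e J_\e(u_\e;S_\eta)\to0$ as $\eta\downarrow0$. Write $t=s^2$, and let $z_\e$ be a recovery sequence of $s(u+v_r)$ for $I_\e$. Take $\eta$ so small that $v_r=0$ on $S_\eta$, and $\chi$ as in Step~1. The map $s(\chi z_\e+(1-\chi)su_\e)$ lies in $tu_\e+W^{1,p}_0(O)$ and tends to $t(u+v_r)$.

Outside $S_\eta$ we bound its energy by \eqref{eq:ruusc}. In $S_\eta$, where $z_\e-su_\e\to0$ uniformly, we use $W\le C(1+V)$, \eqref{eq:cvx} and \eqref{eq:local}. Letting $\eta\downarrow0$ gives $F''(tv_r)\le\int_OT_s(\Wb(s\nabla(u+v_r)))$. By \eqref{eq:vr}, the ru-usc property of $\Wb$ and the lower semicontinuity of $F''$,
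\begin{equation}\label{eq:lift}
F''(tv)\le\int_OT_s\circ T_s(\Wb(\nabla z)).
\end{equation}
The right-hand side tends to $I(z;O)$ as $t\uparrow1$.

Finally, assume that $\int_OM(\alpha\nabla u)<\infty$. For $t>1/\alpha$, set $\lambda:=(\alpha-1/t)/(\alpha-1)$, and apply \eqref{eq:lift} with $u/t$ and $\lambda v$ in place of $u$ and $v$, and with the trivial lifting. The boundary datum is then exactly $u$, and $z$ is replaced by $\lambda z+(1-\lambda)\alpha u$. If $\Wb$ is continuous on the segments in its domain, the energy of this map tends to $I(z;O)$ as $t\uparrow1$, by dominated convergence.\qed

\subsection{A counterexample}\label{sec:example}

We construct $V$ satisfying Hypothesis~\ref{hyp:V}, a datum $u$ with $\int_OM(\alpha\nabla u)<\infty$ for all $\alpha>0$, and $z\in u+W^{1,p}_0(O)$ with $J(z;O)<\infty$, with the following property. For every $\omega$, along a sequence $\e\downarrow0$, the functionals $J_\e(tu+\cdot\,;O)$, $0<t\le1$, are infinite on a fixed uniform neighborhood of $z-u$ in $W^{1,p}_0(O)$. This contradicts the last sentence of \cite[Corollary~2.4(i)]{DG}.

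\step1 The integrand.

Let $d=2$, $m=4$, $p=3$ and $\lambda=2^{3/4}$, and write maps as $(v_1,v_2,w_1,w_2)$. Let $\mathcal C\subset\R^{4\times2}$ be the closed convex neighborhood of $0$ defined by
\begin{equation}\label{eq:C}
\partial_1(v_1+w_1)\le1,\qquad\partial_1(v_1-\lambda v_2-w_2)\le1,\qquad|(\partial_1+2\partial_2)w_1|\le1,
\end{equation}
and by the three conditions obtained by exchanging the indices $1$ and $2$. On $\Omega=\R/\Z$, let $\tau_y\omega=\omega-y_1-y_2$ and $b(\omega)=\dist(\omega,\Z)^{-1/2}$, with $b(0):=1$. Denoting by $\Lambda_v$ the first two rows of $\Lambda$, set
\[
V(y,\Lambda,\omega):=|\Lambda|^3+b(y,\omega)(|\Lambda_v|-1)_+^7\quad\text{for }\Lambda\in\mathcal C,\qquad V:=\infty\quad\text{otherwise}.
\]
Then $M(\Lambda)=|\Lambda|^3$ if $\Lambda\in\mathcal C$ and $|\Lambda_v|\le1$. On $\mathcal C$ we have $\Vb(\Lambda)\le|\Lambda|^3+\E[b]\,|\Lambda_v|^7$.

\step2 The maps.

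Let $O=(1,2)\times(0,1)$, with coordinates $x\in(0,1)^2$ centered at the corner $(1,0)$. Define
\[
u:=\big(0,\ 0,\ (x_2-2x_1)_+^{3/4},\ (x_1-2x_2)_+^{3/4}\big),\qquad
\bar v:=\begin{cases}2x_1x_2^{-1/4}(1,1/\lambda),&x_2\ge2x_1,\\ (x_2^{3/4},x_1^{3/4}),&x_1/2\le x_2\le2x_1,\\ 2x_2x_1^{-1/4}(1/\lambda,1),&x_1\ge2x_2.\end{cases}
\]
Then $\alpha\nabla u\in\mathcal C$ for all $\alpha>0$, and $\nabla u\in L^3$. The map $\bar v$ is continuous and vanishes on both axes, and $|\nabla\bar v|\le C'|x|^{-1/4}\in L^7$.

The derivative $\partial_1\bar v_1$ is positive only where $x_2>2x_1$, and there $\partial_1u_3\le-\frac32|x|^{-1/4}$. The derivative $\partial_1(\bar v_1-\lambda\bar v_2)$ is positive only where $x_1>2x_2$, and there $\partial_1u_4\ge\frac34|x|^{-1/4}$. Let $\zeta$ be a smooth cut-off that equals $1$ near $x=0$ and vanishes for $|x|\ge\frac12$. By these bounds and symmetry, $z:=u+c\zeta(\bar v,0,0)$ satisfies $\nabla z\in\mathcal C$ if $c>0$ is small. Hence $J(z;O)<\infty$.

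\step3 The obstruction.

Take $\e$ with $\omega+1/\e\in\Z$, and let $(v,w)\in tu+W^{1,3}_0(O)$ have finite energy $J_\e$. Since $b_\e\ge(\e/(x_1+x_2))^{1/2}$, we have $\int_{(0,s)^2}|\nabla v|^7=O(s^{1/2})$. Morrey's inequality gives $|v(x)|=O(|x|^{11/14})=o(|x|^{3/4})$.

The map $(v,w)$ is continuous, so the conditions defining $\mathcal C$ can be integrated along every segment. The third condition in \eqref{eq:C} and its counterpart, integrated from the axes, give $|w_i-tu_{i+2}|\le|x|$ for $i=1,2$. Let $0<s<\frac12$. Integrate the first condition from $(\frac s2,s)$ to $(2s,s)$, where $u_3=0$, and the second from $(0,s)$ to $(\frac s2,s)$, where $u_4=0$. With an absolute constant $C_0$, this gives
\[
v_1(2s,s)\le v_1(\tfrac s2,s)+C_0s\le\lambda v_2(\tfrac s2,s)+2C_0s.
\]
By symmetry, $q(s):=\max\{v_1(2s,s),v_2(s,2s)\}$ satisfies $q(s)\le\lambda q(s/2)+2C_0s$. We iterate this inequality. Since $\lambda<2$ and $\lambda^nq(2^{-n}s)\to0$, we obtain $q(s)\le C_1s$ with $C_1$ independent of $\e$ and $t$. For $z$, however, $q(s)=cs^{3/4}$ when $s$ is small. Fixing $s$ with $cs^{3/4}>C_1s$ proves the claim.

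The same iteration applies to maps in $u+C_c^\infty(O)$ with gradient in $\mathcal C$. Since $\Vb=\infty$ outside $\mathcal C$, the map $z$ cannot be approximated in energy by elements of $u+C^\infty_c(O)$.

\end{document}
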